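\documentclass[11pt,oneside]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gbb}{\mathbb{G}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\YM}{\mathrm{YM}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cas}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}

\title{Large $N$ limit of the Yang--Mills measure on compact surfaces:\\ a short proof by twist equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

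\begin{document}
\maketitle

\begin{abstract}
We give a short proof that, on a closed orientable surface of genus at least one, every Wilson loop of the Yang--Mills measure converges in probability as the rank of the classical structure group tends to infinity. The limit is zero for a non-contractible loop. For a contractible loop, it is the planar master field of a lift to the universal cover. This is the conclusion of the main theorem of Dahlqvist and Lemoine \cite{DL2}, obtained here without its hypothesis on modified geodesic loops. It contains their theorem on the torus and the recent theorem of Dahlqvist \cite{Dah} for unitary groups in higher genus, and it also covers orthogonal and symplectic groups. The proof uses the invariance of the measure under twisting along a simple curve, and an induction on the number of crossings with that curve. It needs no Makeenko--Migdal equations, no shortening of loops and no Schur--Weyl duality.
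\end{abstract}

\section{Introduction}

The Yang--Mills measure on a surface is a model of a random connection which comes from Euclidean gauge theory. Among its rigorous constructions \cite{GKS,Dri,Sen,Lev03,Lev10}, we use the one by holonomies. It attaches to each loop a random element of a compact Lie group, in such a way that concatenating loops multiplies these elements. For a matrix group, their normalised traces are the \emph{Wilson loops}. The problem studied here is to show that Wilson loops become deterministic when the matrices grow, and to identify their limit, the \emph{master field}.

\vspace{0.5em}

The problem goes back to 't~Hooft \cite{Hoo} in physics and to Singer \cite{Sin} in mathematics. It was solved for the plane in \cite{Xu,AS,Lev17} and for the sphere in \cite{DN}; see also \cite{Hal}. In positive genus, Dahlqvist and Lemoine treated in \cite{DL1} several classes of loops, among them loops within a disc and powers of simple loops. In \cite{DL2} they proved that convergence for a class of modified geodesic loops implies convergence for all loops. This settled the torus, and led them to a conjecture in genus $g\ge2$. Dahlqvist \cite{Dah} has since proved the conjecture for $\U(N)$ and $\SU(N)$, by combining the method of \cite{DL2} with a refinement of the work of Magee \cite{MagI,MagII}.

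\vspace{0.5em}

This article gives one direct argument for all loops, all genera $g\ge1$ and all classical groups. The loop is never deformed. We use instead a symmetry of the measure, the twist along a simple curve, to split the loop at the points where it crosses that curve.

\vspace{0.5em}

The rest of the introduction states the result, compares it with earlier work and outlines the proof. Section \ref{sec:cuts} sets up the combinatorics of crossings. Section \ref{sec:YM} recalls the measure, states the discrete form of the theorem and derives the twist equations. Section \ref{sec:proof} proves the convergence on a fixed graph. Section \ref{sec:cont} makes it uniform in the areas and extends it to loops of finite length. An appendix checks three standard estimates on classical groups.

\tableofcontents

\subsection{Yang--Mills measure and master field, statement of the result}

Let $G_N$ be one of $\U(N)$, $\SU(N)$, $\SO(N)$, $\Sp(N)$, with the metric of Section \ref{sec:HK}. Let $\Sigma$ be a closed, connected, orientable Riemannian surface of genus $g\ge1$. We write $\YM_\Sigma$ for the Yang--Mills measure and $W_\ell$ for the Wilson loop of $\ell$.

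The universal cover $\tilde\Sigma$ is a plane, and it inherits an area form. By \cite{Mos}, a smooth disc of $\tilde\Sigma$ can be mapped into $\R^2$ by an area-preserving diffeomorphism. The planar master field $\Phi_{\R^2}$ of \cite{Lev17} therefore defines a function $\Phi_{\tilde\Sigma}$ on loops of $\tilde\Sigma$ of finite length. For a loop $\ell$ of $\Sigma$ with lift $\tilde\ell$, set
\begin{equation}\label{eq:Phi}
\Phi_\Sigma(\ell)=\begin{cases}\Phi_{\tilde\Sigma}(\tilde\ell)&\text{if $\ell$ is contractible,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\begin{thm}\label{thm:main}
For each of the four series of groups, each $g\ge1$ and each loop $\ell$ of $\Sigma$ of finite length,
\[
W_\ell\longrightarrow\Phi_\Sigma(\ell)\quad\text{in probability under $\YM_\Sigma$, as $N\to\infty$.}
\]
\end{thm}

Theorem \ref{thm:discrete} gives the same convergence on graphs, uniformly in the areas of the faces. For $g=1$, Theorem \ref{thm:main} is \cite[Theorem 1.2]{DL2}. For $g\ge2$ it is \cite[Conjecture 1.3]{DL2}, which is the conclusion of the conditional main theorem \cite[Theorem 1.6]{DL2}. To our knowledge, the unconditional statement is new for $\SO(N)$ and $\Sp(N)$ when $g\ge2$.

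\subsection{Relation with earlier proofs}

The existing proof has two parts.
\begin{itemize}
\item The reduction of \cite{DL2} deforms a loop towards a geodesic by means of the Makeenko--Migdal equations \cite{Lev17,DGHK}. It requires a description of the admissible changes of area, a shortening algorithm, auxiliary curls that preserve the algebraic area, and a Gr\"onwall argument.
\item The remaining loops are handled in \cite{DL1} for the torus and in \cite{Dah} for $g\ge2$. The second paper expands Wilson loops over highest weights with a formula of L\'evy \cite{Lev26}. It then writes each term as a sum over surfaces by Koike--Schur--Weyl duality, and bounds Euler characteristics through Dehn's algorithm, following \cite{MagII}.
\end{itemize}
We use neither part, and no statement of \cite{DL1,DL2,Dah} is assumed. Apart from textbook facts on surfaces and compact groups, our inputs are the construction of the measure \cite{Lev10}, the convergence in the plane \cite{Lev17}, and the logarithmic Sobolev inequality for Haar measure \cite{Mec}. We do not reprove the uniqueness statements of \cite{DL2} for abstract solutions of the Makeenko--Migdal equations. Nor do we treat the Atiyah--Bott--Goldman measure of \cite{MagI,MagII}, which corresponds to total area zero.

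\vspace{0.5em}

Several ideas are borrowed. The twists are the analogue, for the Yang--Mills measure, of Goldman's flows on moduli spaces of flat connections \cite{Gol}. The planar identity of Lemma \ref{lem:planar} is a form of the vanishing of Voiculescu's liberation gradient for free algebras \cite{Voi}. Averaging the conjugates of an operator by the powers of a unitary is a classical device in the study of maximal abelian subalgebras, a subject that goes back to \cite{Dix}. The comparison of a closed surface with a bordered one through a bound on the partition function comes from \cite{DL1}. The passage to loops of finite length follows \cite{CDG,DN}.

\subsection{Strategy of proof via twist deformations}

Let $c$ be a non-separating simple loop with holonomy $u$. Cut the surface along $c$, and glue it back after acting on one side by an element that commutes with $u$. This preserves the Yang--Mills measure. Suppose that $\ell$ crosses $c$ exactly $k$ times, with signs $\eps_1=1,\eps_2,\dots,\eps_k$. The first and the $m$-th crossings divide $\ell$ into two strands $\alpha_m$ and $\beta_m$. Differentiating the twist in the direction $u^r-u^{-r}$ gives, for $G_N=\U(N)$,
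\[
\sum_{m=1}^k\eps_m\,\E\,\tr\big(u^{-r}h_{\alpha_m}(u^r-u^{-r})h_{\beta_m}\big)=0,
\]
where $h$ denotes the holonomy. Now average over $1\le r\le L$, with $L$ large. The first term becomes $\E W_\ell$, and in each other term the two strands decouple. What remains is a recursion on $k$, and $\Phi_\Sigma$ satisfies the same recursion.

To justify the decoupling, we compute the $L^2$ norm of an average of the matrices $u^{-r}h_{\alpha_m}u^{\pm r}$. This involves loops that run twice through $\alpha_m$, which could have more than $k$ crossings. However, we may use $\beta_m$ in place of $\alpha_m$, and \emph{one of the two strands has at most $(k-2)/2$ crossings}. So the induction closes.

The induction starts from loops without crossings. These lie in a surface with boundary. There we run a simpler version of the same induction, twisting along arcs, until we reach a disc.

\section{Cuts and crossings on embedded graphs}\label{sec:cuts}

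\subsection{Maps, cuts and bridges}

Let $S$ be a compact, connected, oriented surface, possibly with boundary. A \emph{map} $\Gbb$ on $S$ is a finite embedded graph that contains $\partial S$ and whose faces are open discs. An \emph{area vector} $a$ assigns a positive number $a_f$ to each face $f$. The total area is denoted by $|S|$. We work in the piecewise linear category and refine maps whenever we need to draw new curves, sharing the area of each face among its pieces.

An edge $e$ goes from $\underline e$ to $\overline e$. Two loops are \emph{equivalent} if they differ by changes of base point and by insertions or erasures of backtracks $ee^{-1}$. We write $\simeq$ for homotopy of based loops.

\vspace{0.5em}

A \emph{cut} is a path $c$ of $\Gbb$ of one of two kinds. A \emph{closed cut} is a simple loop in the interior of $S$. An \emph{arc} is a simple path that meets $\partial S$ exactly at its two distinct endpoints. We denote the starting point of $c$ by $v$.

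Let $C$ be a finite family of disjoint cuts. Cutting $S$ along $C$ gives a surface $S_C$, possibly disconnected, in which each $c\in C$ has two copies $c^-,c^+$, starting at $v^-,v^+$. For each $c$, add to the graph of $S_C$ an edge from $v^-$ to $v^+$, the \emph{bridge} of $c$. Call the resulting graph $\Gbb_C$. A \emph{crossing} is a passage over a bridge.

Collapsing the bridges and identifying each $c^-$ with $c^+$ projects paths of $\Gbb_C$ to paths of $\Gbb$. Every loop $\ell$ of $\Gbb$ is equivalent to the projection of a loop of $\Gbb_C$. Indeed, a jump from one side of $c$ to the other can be replaced by a trip along $c$ to its starting point, over the bridge, and back along the other copy of $c$. The least number of crossings of such a loop of $\Gbb_C$ is the \emph{complexity} $\kappa(\ell)$.

\subsection{Splitting and complexity}

Consider a loop of $\Gbb_C$ that uses the bridge $b$ of a cut $c$. After changing its base point, and exchanging the names of the two sides if necessary, it reads
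\begin{equation}\label{eq:dec}
b^{\eps_1}\ell_1\,b^{\eps_2}\ell_2\cdots b^{\eps_k}\ell_k,\qquad \eps_1=1,\quad\eps_m=\pm1,
\end{equation}
where the paths $\ell_m$ do not use $b$. We call \eqref{eq:dec} a \emph{decomposition along $c$} of the projected loop $\ell$. It is \emph{minimal} if it has $\kappa(\ell)$ crossings, all bridges being counted. Each $\ell_m$ projects to a loop of $\Gbb$ based at $v$, denoted by the same letter. We set
\[
\alpha_m=\ell_1\cdots\ell_{m-1},\qquad\beta_m=\ell_m\cdots\ell_k,\qquad1\le m\le k.
\]
Thus $\ell=\alpha_m\beta_m$, the loop $\alpha_1$ is constant, and $\beta_1=\ell$.

\begin{lem}\label{lem:complexity}
Consider a minimal decomposition of $\ell$ along $c$, and let $2\le m\le k$.
\begin{enumerate}
\item The loops $\alpha_m$ and $\beta_m$ have complexity less than $\kappa(\ell)$. If $c$ is closed, so do $\alpha_mc^j$ and $c^j\beta_m$ for all $j\in\Z$.
\item If $c$ is closed, there is $\gamma\in\{\alpha_m,\beta_m\}$ such that $\kappa(c^p\gamma c^q\gamma^{-1})<\kappa(\ell)$ for all $p,q\in\Z$.
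\end{enumerate}
\end{lem}

\begin{proof}
Write \eqref{eq:dec} as $b\,\hat\alpha\,b^{\eps_m}\hat\beta$, where $\hat\alpha,\hat\beta$ project to $\alpha_m,\beta_m$. These two paths have their endpoints in $\{v^-,v^+\}$, and together they have $\kappa(\ell)-2$ crossings. Either one can be closed with at most one more crossing. If $c$ is closed, a copy of $c$ is based at each of $v^-$ and $v^+$, so powers of $c$ can be inserted at either end without any crossing. This proves the first point.

Let $\hat\gamma$ be the one of $\hat\alpha,\hat\beta$ with fewer crossings. Form $c^p\hat\gamma c^q\hat\gamma^{-1}$ with the copies of $c$ based at the two ends of $\hat\gamma$. This is a loop of $\Gbb_C$ with at most $\kappa(\ell)-2$ crossings.
\end{proof}

\subsection{Choice of the cuts and universal cover}\label{sec:cover}

From now on $\Sigma$ is closed, of genus $g\ge1$. Fix two disjoint non-separating closed cuts $c_1,c_2$ that bound an annulus. They divide $\Sigma$ into this annulus $S_1$ and a surface $S_2$ of genus $g-1$. Each $S_i$ has two boundary components and non-positive Euler characteristic. In each $S_i$, fix a family of disjoint arcs that cut it into a disc $P_i$. We use the following standard facts; see for instance \cite[Chapter 1]{FM}.
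\begin{enumerate}
\item[(T1)] The map $\pi_1(S_i)\to\pi_1(\Sigma)$ is injective. Hence each component of the preimage of $S_i$ in $\tilde\Sigma$ is a tree of copies of $P_i$, glued along lifts of the arcs.
\item[(T2)] Let $c\in\{c_1,c_2\}$. The cover $\tilde\Sigma/\langle c\rangle$ is an open annulus with core $c$. We may thus identify $\tilde\Sigma$ with $\R^2$ so that the origin lies over $v$, the horizontal axis lies over $c$, and $c$ acts as the translation by $(1,0)$. If $g=1$, we may also take $\Z^2$ as the group of deck transformations. This identification is only topological: areas are always those lifted from $\Sigma$.
\item[(T3)] The class of $c$ in $H_1(\Sigma;\Z)$ is non-zero and primitive. If $g\ge2$, non-trivial elements of $\pi_1(\Sigma)$ have cyclic centralisers, so the centraliser of $c^p$ is $\langle c\rangle$ for all $p\ne0$.
\end{enumerate}

\section{Yang--Mills measure and twist equations}\label{sec:YM}

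\subsection{Metric and heat kernel}\label{sec:HK}

We take $N\ge5$ and view $G_N$ as a group of unitary matrices of size $n$, with $n=2N$ for $\Sp(N)$ and $n=N$ otherwise. Set $\tr=\frac1n\Tr$ and $\|X\|_2^2=\tr(XX^*)$, so that $|\tr(XY)|\le\|X\|_2$ when $Y$ is unitary. As in \cite{Lev17}, the Lie algebra $\mathfrak g_N$ has the inner product $n\Tr(X^*Y)$ for $\U(N)$ and $\SU(N)$, and $\frac n2\Tr(X^*Y)$ for $\SO(N)$ and $\Sp(N)$. Let $(\xi_i)$ be an orthonormal basis.

An irreducible representation $\lambda$ has a character $\chi_\lambda$, a dimension $d_\lambda$ and a Casimir number $\cas_\lambda\ge0$, defined by $\Delta\chi_\lambda=-\cas_\lambda\chi_\lambda$. The heat kernel is $p_t=\sum_\lambda d_\lambda e^{-t\cas_\lambda/2}\chi_\lambda$. The following known estimates are checked in the appendix.

\begin{lem}\label{lem:group}
\begin{enumerate}
\item For $X,Y\in G_N$,
\[
\Big|\sum_i\tr(\xi_iX\xi_iY)+\tr X\,\tr Y\Big|\le\frac1n\qquad\text{and}\qquad\sum_i|\tr(\xi_iX)|^2\le\frac2{n^2}.
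\]
\item For every $t>0$, $\zeta(t):=\sup_N\sum_\lambda e^{-t\cas_\lambda/2}$ is finite.
\item For every $t>0$ there is $q>1$ such that $\|\chi_\lambda\|_{L^{2q}(G_N)}\le e^{t\cas_\lambda/2}$ for all $N$ and $\lambda$.
\end{enumerate}
\end{lem}

\subsection{Yang--Mills measure on area-weighted maps}

A \emph{configuration} on a map assigns to each oriented edge $e$ an element $h_e\in G_N$, with $h_{e^{-1}}=h_e^{-1}$. For a path $\gamma=e_1\cdots e_s$ we set\footnote{In \cite{Lev10,DL2} the product is taken in the opposite order. One passes from one convention to the other by inverting all holonomies. This conjugates the Wilson loops, whose limits are real.} $h_\gamma=h_{e_1}\cdots h_{e_s}$, and for a loop $W_\ell=\tr(h_\ell)$. The Yang--Mills measure of an area-weighted map on $S$ is the probability measure
\[
\YM_S(dh)=Z_S^{-1}\prod_fp_{a_f}(h_{\partial f})\,dh,
\]
where $dh$ is the product of Haar measures. No condition is imposed on the boundary.

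We use two classical properties \cite{Wit,Sen,Lev03,Lev10}. First, refining the map does not change the joint law of the holonomies of the original paths. Second, let $\mathsf e(S)$ be the Euler characteristic of $S$, and $\partial_1,\dots,\partial_s$ its oriented boundary components. Then
\begin{equation}\label{eq:Migdal}
\int\prod_fp_{a_f}(h_{\partial f})\prod_{e\not\subset\partial S}dh_e=\sum_\lambda d_\lambda^{\mathsf e(S)}e^{-|S|\cas_\lambda/2}\prod_{i=1}^s\chi_\lambda(h_{\partial_i}).
\end{equation}
Consequently $Z_S\ge1$ if $s=0$, and $Z_S=1$ otherwise. If $s=2$, each boundary holonomy is Haar distributed under $\YM_S$. If $S$ is a disc, its boundary holonomy has density $p_{|S|}$.

\subsection{Planar master field and main result}

Paths of finite length are said to \emph{converge} when they have the same endpoints, converge uniformly up to parametrisation, and their lengths converge to the length of the limit. This notion does not depend on the Riemannian metric \cite[Section 1.2]{Lev10}.

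\begin{thm}[\cite{Lev17}]\label{thm:plane}
Let $\ell$ be a loop of an area-weighted map on a disc $D$. Under $\YM_D$, the Wilson loop $W_\ell$ converges in probability to a real constant $\Phi_D(\ell)$, the same for all series of groups. This constant is the value of $\Phi_{\R^2}$ at any drawing of $\ell$ in the plane with the given areas. The function $\Phi_{\R^2}$ is continuous on loops of finite length, and equals $e^{-t/2}$ on a simple loop that encloses an area $t$.
\end{thm}

The case of $\SU(N)$ follows from that of $\U(N)$, because a Brownian motion on $\U(N)$ is the product of one on $\SU(N)$ and of a scalar $e^{iB_t/N}$, with $B$ an independent real Brownian motion.

For a loop $\ell$ of an area-weighted map on $\Sigma$, definition \eqref{eq:Phi} reads as follows. If $\ell$ is not contractible, then $\Phi(\ell)=0$. Otherwise $\Phi(\ell)=\Phi_D(\tilde\ell)$, for any disc $D\subset\tilde\Sigma$ containing a lift $\tilde\ell$. The function $\Phi$ takes values in $[-1,1]$ and is invariant under equivalence and reversal of loops. We write $\Phi_a$ and $\E_a$ when the area vector matters.

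\begin{thm}\label{thm:discrete}
Let $\ell$ be a loop of a map on a closed oriented surface of genus $g\ge1$, and let $T>0$. For each of the four series of groups,
\[
\lim_{N\to\infty}\ \sup_{a:\ \sum_fa_f=T}\E_a\big[|W_\ell-\Phi_a(\ell)|^2\big]=0.
\]
\end{thm}

In \cite{DL2}, some faces are allowed to have area zero, and the measure and the master field are extended to that case by continuity. This does not change the supremum, so the theorem covers that case too.

\subsection{Twist equations}

\begin{prop}\label{prop:twist}
Consider an area-weighted map on a surface $S$, and a decomposition \eqref{eq:dec} of a loop $\ell$ along a cut $c$. Let $A\in\mathfrak g_N$ and $B\in M_n(\C)$ be continuous functions of the holonomies of the edges of $c$. If $c$ is closed, assume that $A$ commutes with $h_c$. Set
\[
\delta_A=\sum_{m=1}^k\eps_m\,h_{\alpha_m}Ah_{\beta_m}.
\]
Then under $\YM_S$, for every $\phi\in\R$,
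\begin{equation}\label{eq:twist}
\E\big[\tr(B\delta_A)\,(\overline{W_\ell}-\phi)\big]=-\E\big[\tr(Bh_\ell)\,\overline{\tr\,\delta_A}\big].
\end{equation}
\end{prop}

\begin{proof}
Gluing back the other cuts, we may assume that $C=\{c\}$. Let $t\in\R$ and $U=e^{tA}$. For a vertex $x$ of $c$, let $c_x$ be the part of $c$ from $v$ to $x$, with $c_v$ constant. Define a function $\theta$ on the vertices of $S_C$ by $\theta(x^+)=h_{c_x}^{-1}Uh_{c_x}$ on $c^+$, and $\theta=I$ elsewhere. For each edge $e$ of $S_C$, put
\[
h'_e=\theta(\underline e)\,h_e\,\theta(\overline e)^{-1}.
\]
Then $h'_e=h_e$ on the edges of both $c^-$ and $c^+$. For the last edge of a closed cut, this uses $Uh_c=h_cU$. Hence $h'$ is a configuration on the map of $S$.

The transformation $h\mapsto h'$ fixes the variables on $c$, and multiplies each other variable on the left and on the right by functions of those on $c$. So it preserves Haar measure. It also conjugates the holonomy around each face. It therefore preserves $\YM_S$, and it does not change $B$.

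We have $\theta(v^+)=U$ and $\theta(v^-)=I$. The path $\ell_m$ starts at $v^+$ exactly when $\eps_m=1$, and ends at $v^+$ exactly when $\eps_{m+1}=-1$, where $\eps_{k+1}=1$. Thus
\[
h'_\ell=U^{\eps_1}h_{\ell_1}\cdots U^{\eps_k}h_{\ell_k},
\]
whose derivative at $t=0$ is $\delta_A$. Since $\E[\tr(Bh'_\ell)(\overline{\tr\,h'_\ell}-\phi)]$ does not depend on $t$, differentiating it at $t=0$ gives \eqref{eq:twist}.
\end{proof}

\begin{coro}\label{cor:arc}
If $c$ is an arc and $\phi\in[-1,1]$, then
\[
\Big|\E\Big[(\overline{W_\ell}-\phi)\sum_{m=1}^k\eps_mW_{\alpha_m}W_{\beta_m}\Big]\Big|\le\frac{4k}n.
\]
\end{coro}

\begin{proof}
Take $A=B=\xi_i$ in \eqref{eq:twist} and sum over $i$. By the first point of Lemma \ref{lem:group}, the left-hand side is within $2k/n$ of minus the expectation above. By the same point and the Cauchy--Schwarz inequality, the right-hand side has modulus at most $2k/n^2$.
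\end{proof}

\subsection{Splitting and mixing for the master field}

\begin{lem}\label{lem:planar}
For any decomposition of a loop $\ell$ along an arc of a disc $D$,
\[
\sum_{m=1}^k\eps_m\Phi_D(\alpha_m)\Phi_D(\beta_m)=0.
\]
In particular, if $\ell$ crosses the arc exactly twice, then $\Phi_D(\ell)$ is the product of the values of $\Phi_D$ on the two parts of $\ell$, each closed along the arc.
\end{lem}

\begin{proof}
Choose $\phi\ne\Phi_D(\ell)$ in Corollary \ref{cor:arc}, and let $N\to\infty$ using Theorem \ref{thm:plane}. The last statement is the case $k=2$, $\eps_2=-1$.
\end{proof}

Let now $c$ be one of the cuts of Section \ref{sec:cover}. For loops $\alpha,\beta$ based at $v$, set
\[
\Phi_c(\alpha,\beta)=\begin{cases}\Phi(\alpha)\Phi(\beta)&\text{if $c$ is an arc,}\\[2pt]
\sum_{j\in\Z}\Phi(\alpha c^{-j})\Phi(c^j\beta)&\text{if $c$ is closed.}\end{cases}
\]
By (T3), at most one of the loops $\alpha c^{-j}$ is contractible, so the sum has at most one non-zero term.

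\begin{lem}[Splitting]\label{lem:split}
Consider a decomposition of a loop $\ell$ of $\Sigma$ along $c\in\{c_1,c_2\}$, or of a loop $\ell$ of $S_i$ along one of the chosen arcs $c$. Then
\[
\Phi(\ell)+\sum_{m=2}^k\eps_m\Phi_c(\alpha_m,\beta_m)=0.
\]
\end{lem}

\begin{proof}
If $\ell$ is not contractible, it is not a product of two contractible loops, so every term vanishes. Otherwise, lift $\ell$ to a loop $\tilde\ell$ based at a point $\tilde v$. Let $\tilde c$ be the component of the preimage of $c$ that contains $\tilde v$. Choose a disc $D\subset\tilde\Sigma$ that contains $\tilde\ell$ and in which $\tilde c\cap D$ is an arc. If $c$ is an arc, a large finite subtree in (T1) will do. If $c$ is closed, take a large square in (T2).

The $m$-th crossing lifts to a crossing of $\tilde c$ exactly when the lift of $\alpha_m$ ends on $\tilde c$. This means that $\alpha_m\simeq c^j$ for some $j$, where $j=0$ if $c$ is an arc. For the other indices, $\Phi_c(\alpha_m,\beta_m)=0$. Slide the crossings of $\tilde c$ to the starting point of $\tilde c\cap D$ by inserting backtracks along $\tilde c$. We obtain a decomposition of $\tilde\ell$ along this arc, with unchanged signs. The two loops attached to the crossing $m$ are equivalent to lifts of $\alpha_mc^{-j}$ and $c^j\beta_m$. The claim is now Lemma \ref{lem:planar}.
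\end{proof}

\begin{lem}[Mixing]\label{lem:mix}
Let $c\in\{c_1,c_2\}$ and let $\gamma$ be a loop based at $v$. Then $\Phi(c^p\gamma c^p\gamma^{-1})=0$ for $p\ne0$, and
\[
\lim_{|p|\to\infty}\Phi(c^p\gamma c^{-p}\gamma^{-1})=\sum_{j\in\Z}\Phi(\gamma c^{-j})^2.
\]
\end{lem}

\begin{proof}
The first loop has non-zero homology by (T3). Put $\eta_p=c^p\gamma c^{-p}\gamma^{-1}$. Since $\eta_{-p}$ is equivalent to $\eta_p^{-1}$, we may take $p>0$. In the coordinates of (T2), choose $R$ such that the lift $\tilde\gamma$ from the origin lies in the strip $|x|<R$, and let $p>2R$.

Suppose that $\gamma\simeq c^j$ for some $j$. Replacing $\gamma$ by $\gamma c^{-j}$ changes neither side, so we may assume from the start that $j=0$. The lift of $\eta_p$ follows the axis to $(p,0)$, runs through a translate of $\tilde\gamma$, returns along the axis and runs through $\tilde\gamma^{-1}$. It crosses the line $x=R$ exactly twice. By Lemma \ref{lem:planar}, $\Phi(\eta_p)=\Phi(\gamma)^2$.

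Suppose now that $\gamma$ is homotopic to no power of $c$, so that the right-hand side is zero. If $g\ge2$, then $\eta_p$ is not contractible by (T3), and $\Phi(\eta_p)=0$. If $g=1$, then $\tilde\gamma$ ends at a height $y\ne0$. The lift of $\eta_p$ crosses each of the lines $x=R$ and $x=p-R$ exactly twice. Between them it consists of two horizontal segments, at heights $0$ and $y$. Applying Lemma \ref{lem:planar} to both lines gives $|\Phi(\eta_p)|\le e^{-t_p/2}$, where $t_p$ is the area of the rectangle between these segments. As the lifted areas are periodic, $t_p\to\infty$.
\end{proof}

\section{Proof of the main result, stability of convergence under gluing}\label{sec:proof}

In this section, an area-weighted map on $\Sigma$ is fixed, and refined so as to contain the cuts of Section \ref{sec:cover}. We call a loop $\ell$ \emph{good} if $W_\ell\to\Phi(\ell)$ in probability. Since $|W_\ell|\le1$, this is the same as convergence in $L^2$.

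\subsection{Gluing along arcs}

\begin{prop}\label{prop:bordered}
Under $\YM_{S_i}$, every loop of $S_i$ is good.
\end{prop}

\begin{proof}
We argue by induction on the complexity relative to the chosen arcs of $S_i$.

If $\kappa(\ell)=0$, then $\ell$ comes from a loop of the disc $P_i$. The arcs form a forest in the map of $S_i$, and their copies form a forest in the map of $P_i$. By gauge invariance, setting the variables of a forest equal to $I$ does not change the law of a Wilson loop. Once this is done in both maps, the integrals that give the law of $W_\ell$ under $\YM_{S_i}$ and under $\YM_{P_i}$ are identical. By (T1), $P_i$ lifts to a disc of $\tilde\Sigma$, so $\ell$ is good by Theorem \ref{thm:plane}.

If $\kappa(\ell)\ge1$, take a minimal decomposition along one of the arcs. By Lemma \ref{lem:complexity}, the loops $\alpha_m$ and $\beta_m$ are good for $m\ge2$. By Lemma \ref{lem:split},
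\[
\sum_{m=1}^k\eps_mW_{\alpha_m}W_{\beta_m}-\big(W_\ell-\Phi(\ell)\big)\longrightarrow0\quad\text{in }L^2.
\]
Corollary \ref{cor:arc} with $\phi=\Phi(\ell)$ then gives $\E|W_\ell-\Phi(\ell)|^2\to0$.
\end{proof}

\subsection{Convergence after surgery}

\begin{prop}\label{prop:surgery}
Under $\YM_\Sigma$, every loop of $S_i$ is good.
\end{prop}

\begin{proof}
Let $S'$ be the other of the two surfaces, $s>0$ its area, and $\partial_1,\partial_2$ its boundary components. By \eqref{eq:Migdal}, the law under $\YM_\Sigma$ of the configuration on $S_i$ has density
\[
\varrho=Z_\Sigma^{-1}\sum_\lambda d_\lambda^{\mathsf e(S')}e^{-s\cas_\lambda/2}\chi_\lambda(h_{\partial_1})\chi_\lambda(h_{\partial_2})
\]
with respect to $\YM_{S_i}$. Here $Z_\Sigma\ge1$ and $\mathsf e(S')\le0$, and both $h_{\partial_1}$ and $h_{\partial_2}$ are Haar distributed under $\YM_{S_i}$. Let $q>1$ be given by the third point of Lemma \ref{lem:group} for $t=s/4$. By the triangle and Cauchy--Schwarz inequalities,
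\[
\|\varrho\|_{L^q(\YM_{S_i})}\le\sum_\lambda e^{-s\cas_\lambda/2}\|\chi_\lambda\|_{L^{2q}}^2\le\sum_\lambda e^{-s\cas_\lambda/4}\le\zeta(s/2).
\]
By H\"older's inequality, an event of probability $\epsilon$ under $\YM_{S_i}$ has probability at most $\zeta(s/2)\epsilon^{1-1/q}$ under $\YM_\Sigma$. The claim follows from Proposition \ref{prop:bordered}.
\end{proof}

\subsection{Gluing along closed curves}

We now work under $\YM_\Sigma$. Let $c\in\{c_1,c_2\}$ and $u=h_c$. By Proposition \ref{prop:surgery}, all powers of $c$ are good, that is,
\begin{equation}\label{eq:Haar}
\tr(u^p)\longrightarrow0\quad\text{in probability, for all }p\ne0.
\end{equation}
For random matrices or scalars that depend on $N$ and on an integer $L$, write
\[
X\approx Y\quad\text{if}\quad\lim_{L\to\infty}\limsup_{N\to\infty}\E\|X-Y\|_2^2=0.
\]

\begin{lem}\label{lem:average}
Let $\gamma$ be a loop based at $v$, such that $\gamma c^p$ and $c^p\gamma c^q\gamma^{-1}$ are good for all $p,q\in\Z$. Then, for $\sigma=\pm1$,
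\[
\frac1L\sum_{r=1}^Lu^{-r}h_\gamma u^{-r}\approx0\qquad\text{and}\qquad\frac1L\sum_{r=1}^Lu^{\sigma r}h_\gamma u^{-\sigma r}\approx\sum_{j\in\Z}\Phi(\gamma c^{-j})\,u^j.
\]
\end{lem}

\begin{proof}
The squared norm of the first average is $L^{-2}\sum_{r,r'}W_{c^{r'-r}\gamma c^{r'-r}\gamma^{-1}}$. By Lemma \ref{lem:mix}, its expectation tends to $1/L$ as $N\to\infty$.

The last sum in the statement has at most one non-zero term. Write it as $\varphi u^j$, with $\varphi=\Phi(\gamma c^{-j})$, and put $Y=h_\gamma-\varphi u^j$. The difference between the two sides is $\frac1L\sum_ru^{\sigma r}Yu^{-\sigma r}$. Its squared norm is the mean over $1\le r,r'\le L$ of
\[
\tr(u^pYu^{-p}Y^*)=W_{c^p\gamma c^{-p}\gamma^{-1}}-2\varphi\,\mathrm{Re}\,W_{\gamma c^{-j}}+\varphi^2,\qquad p=\sigma(r-r').
\]
As $N\to\infty$, the expectation of this quantity tends to $\Phi(c^p\gamma c^{-p}\gamma^{-1})-\varphi^2$. By Lemma \ref{lem:mix}, this limit tends to $0$ as $|p|\to\infty$. Its mean over $r,r'$ therefore tends to $0$ as $L\to\infty$.
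\end{proof}

\begin{prop}\label{prop:closed}
Under $\YM_\Sigma$, every loop is good.
\end{prop}

\begin{proof}
We argue by induction on the complexity relative to $\{c_1,c_2\}$. Proposition \ref{prop:surgery} is the case $\kappa(\ell)=0$. Let $\kappa(\ell)\ge1$, and take a minimal decomposition of $\ell$ along some $c\in\{c_1,c_2\}$. For $r\ge1$, set
\[
A_r=\begin{cases}u^r-u^{-r}-\tr(u^r-u^{-r})I&\text{if }G_N=\SU(N),\\ u^r-u^{-r}&\text{otherwise.}\end{cases}
\]
This matrix belongs to $\mathfrak g_N$, commutes with $u$, and has operator norm at most $4$. Apply \eqref{eq:twist} with $A=A_r$, $B=u^{-r}$ and $\phi=\Phi(\ell)$, and average over $r$. Since $|\tr\,\delta_{A_r}|\le4k$, we get
\begin{equation}\label{eq:key}
\Big|\E\Big[\big(\overline{W_\ell}-\Phi(\ell)\big)\,\frac1L\sum_{r=1}^L\tr(u^{-r}\delta_{A_r})\Big]\Big|\le4k\,\E\Big[\frac1L\sum_{r=1}^L|\tr(u^{-r}h_\ell)|\Big].
\end{equation}

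\emph{Step 1: the right-hand side.} For suitable random complex numbers $z_r$ of modulus one,
\[
\frac1L\sum_r|\tr(u^{-r}h_\ell)|=\tr\Big(\frac1L\sum_rz_ru^{-r}h_\ell\Big)\le\Big\|\frac1L\sum_rz_ru^{-r}\Big\|_2\le\Big(\frac1{L^2}\sum_{r,r'}|\tr(u^{r-r'})|\Big)^{1/2}.
\]
By \eqref{eq:Haar}, the upper limit in $N$ of the right-hand side of \eqref{eq:key} is at most $4k/\sqrt L$.

\vspace{0.5em}

\emph{Step 2: the left-hand side.} By \eqref{eq:Haar}, the scalar term in $A_r$ is negligible. Hence $\frac1L\sum_r\tr(u^{-r}\delta_{A_r})\approx\sum_{m=1}^k\eps_mJ_m$, where
\[
J_m=\frac1L\sum_{r=1}^L\Big(\tr(u^{-r}h_{\alpha_m}u^rh_{\beta_m})-\tr(u^{-r}h_{\alpha_m}u^{-r}h_{\beta_m})\Big).
\]
Lemma \ref{lem:average} for the constant loop $\alpha_1$ gives $J_1\approx W_\ell$.

Let $m\ge2$. By Lemma \ref{lem:complexity} and the induction hypothesis, all loops $\alpha_mc^j$ and $c^j\beta_m$ are good, and Lemma \ref{lem:average} applies to at least one of $\alpha_m,\beta_m$. If it applies to $\alpha_m$, then
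\[
J_m\approx\sum_j\Phi(\alpha_mc^{-j})\,W_{c^j\beta_m}\approx\Phi_c(\alpha_m,\beta_m).
\]
If it applies to $\beta_m$, move the first factor $u^{-r}$ to the end of each trace. Then
\[
J_m\approx\sum_jW_{\alpha_mc^{-j}}\,\Phi(c^j\beta_m)\approx\Phi_c(\alpha_m,\beta_m).
\]
Lemma \ref{lem:split} now yields
\[
\frac1L\sum_{r=1}^L\tr(u^{-r}\delta_{A_r})\approx W_\ell+\sum_{m=2}^k\eps_m\Phi_c(\alpha_m,\beta_m)=W_\ell-\Phi(\ell).
\]
Letting $N\to\infty$ and then $L\to\infty$ in \eqref{eq:key} gives $\limsup_N\E|W_\ell-\Phi(\ell)|^2=0$.
\end{proof}

\section{Area continuity and loops of finite length}\label{sec:cont}

Both theorems follow from Proposition \ref{prop:closed} and one estimate that is uniform in $N$.

\begin{lem}\label{lem:small}
For every $T>0$ there is a constant $K$ with the following property. In any map on $\Sigma$ of total area $T$, a simple loop $\ell$ that bounds a disc of area $t$ satisfies $\E\|h_\ell-I\|_2^2\le Kt$ for all $N$.
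\end{lem}

\begin{proof}
The left-hand side is at most $4$, so we may assume that $t\le T/2$. Apply \eqref{eq:Migdal} to the disc and to its complement. The law of $h_\ell$ has density
\[
p_t\cdot Z_\Sigma^{-1}\sum_\lambda d_\lambda^{1-2g}e^{-(T-t)\cas_\lambda/2}\chi_\lambda\le\zeta(T/2)\,p_t,
\]
because $|\chi_\lambda|\le d_\lambda$. By the first point of Lemma \ref{lem:group} with $X=Y=I$, the defining representation has Casimir number at most $2$. So $\int\|x-I\|_2^2\,p_t(x)\,dx\le2(1-e^{-t})\le2t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:discrete}]
Put $\Psi_N(a)=\E_a[|W_\ell-\Phi_a(\ell)|^2]^{1/2}$. By Proposition \ref{prop:closed}, $\Psi_N\to0$ pointwise on the open simplex of area vectors of total area $T$. It suffices to show that the functions $\Psi_N$ are uniformly equicontinuous. Subdividing edges, we may assume that each edge has distinct endpoints. Let $|\ell|$ be the number of steps of $\ell$.

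Suppose that $a'$ is obtained from $a$ by moving an area $t$ from a face $f$ to another face, adjacent to $f$ along an edge $e$. Draw in $f$ an edge $e'$ that bounds with $e$ a disc of area $t$. Erasing $e'$ gives the original map with areas $a$. Erasing $e$ gives a copy of it with areas $a'$. This couples the two laws of $W_\ell$, and by Lemma \ref{lem:small} the coupled variables are at distance at most $|\ell|\sqrt{Kt}$ in $L^2$. Letting $N\to\infty$, we see that $|\Phi_a(\ell)-\Phi_{a'}(\ell)|$ obeys the same bound. Thus $|\Psi_N(a)-\Psi_N(a')|\le2|\ell|\sqrt{Kt}$.

If the map has $F$ faces, any two area vectors $a,a'$ are joined by at most $F^2$ such moves, each with $t\le\|a-a'\|_\infty$. Indeed, one carries area from faces in excess to faces in deficit along paths of the dual graph. This proves the equicontinuity.
\end{proof}

For the continuous statement we recall three results of L\'evy \cite{Lev10}, for a closed Riemannian surface $\Sigma$.
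\begin{enumerate}
\item[(L1)] Under $\YM_\Sigma$, the holonomy is a multiplicative process indexed by paths of finite length. It is continuous in probability, and its restriction to an embedded map has the discrete Yang--Mills law.
\item[(L2)] Every piecewise geodesic loop is a loop of some embedded map. Every loop of finite length is a limit of piecewise geodesic loops.
\item[(L3)] (\cite[Theorem 3.3.1]{Lev10}.) Let $(\Gamma,d)$ be a complete metric group whose translations and inversion are isometries. Let $H$ be a multiplicative function from piecewise geodesic paths to $\Gamma$. Assume that, for some $K'$, one has $d(1,H_\ell)\le K'\sqrt t$ whenever $\ell$ is a simple loop bounding a disc of area $t$. Then $H$ has a continuous multiplicative extension to all paths of finite length.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For piecewise geodesic loops, the result follows from (L1), (L2) and Proposition \ref{prop:closed}. Realise the holonomy processes for all $N$ on one probability space. Let $\Gamma$ be the group of sequences $x=(x_N)$, where $x_N$ is a $G_N$-valued random variable taken up to almost sure equality, with the distance
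\[
d(x,y)=\sup_N\big(\E\|x_N-y_N\|_2^2\big)^{1/2}.
\]
By Lemma \ref{lem:small}, (L3) applies to the sequence of holonomies. By (L1) and (L2), the $N$-th coordinate of the extension at a loop is the Yang--Mills holonomy of that loop. So if piecewise geodesic loops $\ell_i$ converge to $\ell$, then
\[
\lim_{i\to\infty}\ \sup_N\E|W_{\ell_i}-W_\ell|^2=0.
\]
For large $i$, the loop $\ell_i$ is homotopic to $\ell$, and the lifts from a common point converge. Hence $\Phi_\Sigma(\ell_i)\to\Phi_\Sigma(\ell)$, by continuity of the planar master field. The convergence of $W_\ell$ follows from that of each $W_{\ell_i}$.
\end{proof}

\section{Appendix: estimates on classical groups}

We prove the three points of Lemma \ref{lem:group}.

\subsection{Trace formulas}

For $X\in G_N$, a computation in the standard basis (see \cite[Section 1]{Lev17}) shows that $\sum_i\xi_iX\xi_i+\tr(X)I$ equals
\[
0,\qquad n^{-2}X,\qquad n^{-1}X^{-1},\qquad-n^{-1}X^{-1}
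\]
for $\U(N)$, $\SU(N)$, $\SO(N)$, $\Sp(N)$ respectively. This gives the first inequality. The $\xi_i$ are orthogonal for the Hermitian product $\Tr(X^*Y)$, with squared norm at most $2/n$. Bessel's inequality then gives $\sum_i|\Tr(\xi_iX)|^2\le\frac2n\Tr(X^*X)=2$, which is the second inequality.

\subsection{Partition function}

The limit of $\sum_\lambda e^{-t\cas_\lambda/2}$ is computed in \cite{DL1}, but we only need a bound. Suppose first that $G_N\ne\U(N)$, and let $r$ be its rank. Write a highest weight as $\lambda=\sum_{i=1}^rm_i\omega_i$, where the $\omega_i$ are the fundamental weights and the $m_i$ are non-negative integers. Let $\rho$ be the half-sum of the positive roots. In the usual Euclidean coordinates,
\[
\cas_\lambda=\frac1n(\lambda,\lambda+2\rho)\ge\frac1n\sum_im_i\,(\omega_i,2\rho).
\]
The number $(\omega_i,2\rho)$ is $i(n-i)$ for $\SU(N)$, $i(n+1-i)$ for $\Sp(N)$ and $i(n-1-i)$ for $\SO(N)$, except for the spin weights, where it is $r(n-1-r)/2$. In all cases it is at least $\frac n8\min(i,r+1-i)$. Therefore
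\[
\sum_\lambda e^{-t\cas_\lambda/2}\le\prod_{i\ge1}(1-e^{-ti/16})^{-2}<\infty.
\]
For $\U(N)$ we have $\cas_\lambda=\cas_{\bar\lambda}+(\frac1n\sum_i\lambda_i)^2$, where $\bar\lambda$ is the restriction of $\lambda$ to $\SU(N)$. For fixed $\bar\lambda$, the number $\frac1n\sum_i\lambda_i$ runs once through a coset of $\Z$. So the bound is multiplied by at most $\sup_x\sum_{j\in\Z}e^{-t(x+j)^2/2}$, which is finite.

\subsection{Moments of characters}

For the Hilbert--Schmidt metric, the Haar measure of each of the four groups satisfies a logarithmic Sobolev inequality $\mathrm{Ent}(f^2)\le\frac{K_0}N\int|\nabla f|^2$, with an absolute constant $K_0$ \cite[Theorem 5.16]{Mec}. For our metric, the constant is therefore bounded in $N$. By Gross's theorem \cite{Gro}, there is $\tau>0$, independent of $N$, such that $e^{t\Delta/2}$ is a contraction from $L^2$ to $L^{2q}$ for $2q=1+e^{\tau t}$. Apply this to $\chi_\lambda$, which has norm $1$ in $L^2$ and satisfies $e^{t\Delta/2}\chi_\lambda=e^{-t\cas_\lambda/2}\chi_\lambda$. \qed

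\end{document}
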